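\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Flux of superconducting vortices:\\ a short existence proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip
\textbf{Abstract.} {\small We give a short proof of the theorem of Antontsev and Chemetov on the global existence and regularity of weak solutions to the mean-field model of superconducting vortices with a flux through the boundary. Neither the equations nor the data are approximated. The Hahn--Banach theorem solves a linear problem, with its boundary condition and an explicit bound, and one fixed point argument gives the solution. The initial and the entering vorticity need only be bounded and nonnegative.}

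\section{Statement of the problem}
\label{sec1}

A magnetic field enters a type-II superconductor along thin filaments called vortices. When there are many of them, they are described by a density $\omega$, the vorticity, which is moved by the averaged magnetic field $h$. In the mean-field model of Chapman, Rubinstein and Schatzman \cite{Chap}, \cite{CRS} these functions solve
\begin{align}
\omega_t+\dv(\omega\vec v)&=0 &&\text{in }\Omega_T:=\Omega\times(0,T), \label{eq1}\\
-\Delta h+h=\omega,\qquad \vec v&=-\nabla h &&\text{in }\Omega_T. \label{eq2}
\end{align}
We prescribe the normal velocity, the entering vorticity and the initial vorticity:
\begin{align}
\vec v\cdot\vec n&=a &&\text{on }\Gamma_T:=\Gamma\times(0,T), \label{eq3}\\
\omega&=b &&\text{on }\Gamma_T^-, \label{eq4}\\
\omega(\cdot,0)&=\omega_0 &&\text{in }\Omega. \label{eq5}
\end{align}
The domain $\Omega\subset\mathbb R^n$, $n\geqslant1$, is bounded, its boundary $\Gamma$ is of class $C^{2+\gamma}$ with $\gamma>0$, and $\vec n$ is the outer unit normal. The sets $\Gamma_T^-$, $\Gamma_T^0$, $\Gamma_T^+$ are the parts of $\Gamma_T$ on which $a<0$, $a=0$, $a>0$. The time $T>0$ is arbitrary.

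The system (\ref{eq1})--(\ref{eq2}) was solved in the whole plane by Huang and Svobodny \cite{HS}. Bounded domains with constant boundary data were treated by Sch\"atzle and Styles \cite{SS} and by Elliott and Styles \cite{ES}. The solvability of (\ref{eq1})--(\ref{eq5}) with variable $a$ and $b$ is the main theorem of Antontsev and Chemetov \cite{AC}. They smooth the data, add a viscosity and a cut-off, and solve the resulting problem by parabolic theory and Schauder's theorem. They then derive bounds in $L_1$, in $L_\infty$ and in the energy norm, and recover (\ref{eq4}) in the inviscid limit by an estimate in a boundary layer.

Inflow problems for linear transport with a rough velocity were studied by Boyer \cite{Boyer} and by Crippa, Donadello and Spinolo \cite{CDS}. For the Euler equations with sources and sinks see Bravin and Sueur \cite{BS} and Bravin \cite{Bravin}. If one imposes a flux boundary condition on the viscous problem, as for instance in \cite{Bravin}, the boundary layer estimate can be avoided. One still has to solve a nonlinear parabolic problem, estimate its solutions uniformly and remove the viscosity. The proof below has none of these stages, and it uses no result on parabolic or transport equations.

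\medskip
\textbf{Terminology and notations.} We write $L_q$, $W^l_q$, $C^l$ for the Lebesgue, Sobolev and H\"older spaces, $H^1=W^1_2$, and $f^+=\max\{f,0\}$. In $C^{\eta,\theta}$ the first exponent refers to $\vec x$ and the second to $t$. The space $L_\infty(0,T;C^l(\overline\Omega))$ consists of the measurable functions $f$ on $\Omega_T$ for which the $C^l$-norm of $f(t):=f(\cdot,t)$ is essentially bounded. By $\Omega'$ we always mean an arbitrary subdomain with $\overline{\Omega'}\subset\Omega$. Lebesgue and surface measures are omitted from integrals.

\medskip
\textbf{Regularity of data.} \textit{We suppose that
\begin{equation}
a\in C^{\eta,\theta}(\Gamma_T),\qquad \eta,\theta\in(0,1), \label{data1}
\end{equation}
and that $\omega_0$, $b$ are measurable functions such that, for a constant $\aleph$,
\begin{equation}
0\leqslant\omega_0\leqslant\aleph\ \text{ a.e. in }\Omega,\qquad
0\leqslant b\leqslant\aleph\ \text{ a.e. on }\Gamma_T^-. \label{data2}
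\end{equation}}

\begin{remark}
The hypotheses of \cite{AC} are stronger. There $\omega_0$ and $b$ must be the traces of one function $\breve\omega$ with $0\leqslant\breve\omega\leqslant\aleph$, $\partial_t\breve\omega\in L_1(\Omega_T)$ and $\nabla\breve\omega\in L_1(0,T;L_\infty(\Omega))$, and the sign of $a$ does not depend on time.
\end{remark}

\begin{definition}
\label{def1}
A weak solution of (\ref{eq1})--(\ref{eq5}) is a pair $\{\omega,h\}$ with $\omega\in L_\infty(\Omega_T)$ and $h\in L_\infty(0,T;C^{1+\alpha}(\overline\Omega))\cap L_2(0,T;W^2_2(\Omega'))$, for some $\alpha\in(0,1)$ and all $\Omega'$, such that (\ref{eq2}) and (\ref{eq3}) hold almost everywhere and
\begin{equation}
\int_{\Omega_T}\omega\,(\psi_t+\vec v\cdot\nabla\psi)+\int_\Omega\omega_0\,\psi(0)
=\int_{\Gamma_T^-}a\,b\,\psi \label{weak}
\end{equation}
for every $\psi\in H^1(\Omega_T)$ that vanishes at $t=T$ and on $\Gamma_T^+\cup\Gamma_T^0$.
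\end{definition}

\begin{remark}
This is the definition of \cite{AC}, up to a misprint: the arXiv version has a minus sign on the right of (\ref{weak}). Integration by parts in (\ref{eq1}) gives the sign written here, and so does the limit computed in Section 5 of that paper.
\end{remark}

We shall prove the following theorem, which contains the main theorem of \cite{AC}.

\begin{teo}
\label{main}
Under the conditions (\ref{data1}), (\ref{data2}) the problem (\ref{eq1})--(\ref{eq5}) has a weak solution $\{\omega,h\}$ such that, for all $q\in(1,\infty)$ and all $\Omega'$,
\begin{gather}
0\leqslant\omega\leqslant\aleph\,e^{At},\qquad
\partial_t\omega\in L_\infty(0,T;H^{-1}(\Omega)), \label{reg1}\\
h\in L_\infty(0,T;C^{1+\eta}(\overline\Omega))\cap L_\infty(0,T;W^2_q(\Omega')), \label{reg2}\\
h,\ \nabla h\in C^{0,\theta}(\overline{\Omega'}\times[0,T]). \label{reg3}
\end{gather}
The constant $A$ is given by (\ref{AM}) and depends only on $\Omega$ and $a$.
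\end{teo}

The proof has four steps.

\textit{Step 1} (Section \ref{sec2}). We recall the classical estimates for the Neumann problem and introduce the function $M(t)=\aleph e^{At}$.

\textit{Step 2} (Section \ref{sec3}). We compute the velocity from a given density $u$ with $0\leqslant u\leqslant M$ and put $M(u-\omega)$ on the right of (\ref{eq1}). This term disappears when $\omega=u$, and it makes $M$ a supersolution. That is exactly what the Hahn--Banach theorem needs to produce a solution with $0\leqslant\omega\leqslant M$.

\textit{Step 3} (Section \ref{sec4}). We read off a bound for $\partial_t\omega$ from the equation. It gives both the compactness of the velocities and their H\"older continuity in time.

\textit{Step 4} (Section \ref{sec5}). We take a fixed point of the set-valued map $u\mapsto\omega$. Thus uniqueness for the linear problem is not needed.

\medskip
The ingredients have well-known sources. Weak solutions of first order boundary value problems were obtained by duality by Friedrichs \cite{Fr}, and convex duality for nonnegative solutions of continuity equations is used in optimal control \cite{Vinter}. Adding a multiple of the unknown to both sides of an equation comes from the method of sub- and supersolutions \cite{Sat}. The outgoing vorticity is treated as a separate unknown, as in \cite{Boyer}, \cite{BS}. The splitting of $h$ into two parts, and the observation that $\dv\vec v=\omega-h$ restrains the growth of $\omega$, are already in \cite{AC}. Our contribution is the way these are combined in Step 2.

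\section{Auxiliary assertions. The Neumann problem}
\label{sec2}

For $f\in L_\infty(\Omega)$ and $g\in C^\eta(\Gamma)$ the Riesz theorem gives a unique $h\in H^1(\Omega)$ with
\begin{equation}
\int_\Omega\nabla h\cdot\nabla\phi=\int_\Omega(f-h)\,\phi-\int_\Gamma g\,\phi
\qquad\text{for all }\phi\in H^1(\Omega). \label{green}
\end{equation}
We write $h=Gf+Bg$. The linear operators $G$ and $B$ are bounded from $L_2(\Omega)$ and $L_2(\Gamma)$, respectively, into $H^1(\Omega)$. Taking $g=0$ and $\phi=(h-m)^+$ with a constant $m$, we see that
\begin{equation}
f\leqslant m\quad\Longrightarrow\quad Gf\leqslant m. \label{max}
\end{equation}
We use the following classical estimates, where $1<p<\infty$, $p'=p/(p-1)$, and $C$ does not depend on $f$ or $g$:
\begin{align}
\|Gf\|_{W^2_p(\Omega)}&\leqslant C\|f\|_{L_p(\Omega)}, &
\|Gf\|_{W^1_p(\Omega)}&\leqslant C\|f\|_{(W^1_{p'}(\Omega))^*}, \label{G}\\
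\|Bg\|_{C^{1+\eta}(\overline\Omega)}&\leqslant C\|g\|_{C^\eta(\Gamma)}, &
\|Bg\|_{C^2(\overline{\Omega'})}&\leqslant C\|g\|_{L_2(\Gamma)}. \label{B}
\end{align}
The line (\ref{G}) is the $L_p$ theory of the Neumann problem, see \cite[Section 2.4]{Gr} and \cite[Chapter 3]{Tr}. (Its second estimate also follows by interpolating between the first one and its dual.) The line (\ref{B}) consists of the Schauder estimate \cite{Lieb1}, \cite{Lieb2} and of interior regularity for $\Delta h=h$ \cite[Chapter 8]{GT}. By (\ref{G}) with large $p$ and the Sobolev embedding,
\begin{equation}
\|Gf\|_{C^{1+\eta}(\overline\Omega)}\leqslant C\|f\|_{L_\infty(\Omega)}. \label{G2}
\end{equation}
In particular $h\in C^1(\overline\Omega)\cap W^2_p(\Omega')$. So (\ref{green}) and Green's formula give $-\Delta h+h=f$ a.e. in $\Omega$ and $-\nabla h\cdot\vec n=g$ on $\Gamma$.

Let $G$ and $B$ act at each time on functions of $(\vec x,t)$, and put
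\begin{equation}
A:=\sup_{\Omega_T}|Ba|,\qquad M(t):=\aleph\,e^{At}. \label{AM}
\end{equation}
For a measurable $u$ with $0\leqslant u\leqslant M$ in $\Omega_T$ we define
\[
h_u:=Gu+Ba,\qquad \vec v_u:=-\nabla h_u .
\]
From (\ref{max}), (\ref{B}) and (\ref{G2}) we get, with a constant $V$ independent of $u$,
\begin{equation}
h_u\leqslant M+A,\qquad |\vec v_u|\leqslant V\qquad\text{a.e. in }\Omega_T. \label{hv}
\end{equation}

We also need the fixed point theorem of Kakutani, Fan \cite{Fan} and Glicksberg \cite{Gl}: \textit{let $\mathcal K$ be a nonempty compact convex subset of a Hausdorff locally convex space, and let $S$ assign to each $u\in\mathcal K$ a nonempty convex set $S(u)\subset\mathcal K$. If the graph of $S$ is closed in $\mathcal K\times\mathcal K$, then $u\in S(u)$ for some $u\in\mathcal K$.}

\section{Construction of solutions for a frozen velocity}
\label{sec3}

Fix $u$ with $0\leqslant u\leqslant M$ and consider the linear equation
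\[
\omega_t+\dv(\omega\vec v_u)+M\omega=Mu
\]
with the conditions (\ref{eq4}), (\ref{eq5}). To state it in weak form, define a finite measure $\mu$ on $\Omega_T\cup\Gamma_T^+$ by
\[
\int f\,d\mu:=\int_{\Omega_T}f+\int_{\Gamma_T^+}a\,f .
\]
An element of $L_2(\mu)$ is a pair of functions, one in $\Omega_T$ and one on $\Gamma_T^+$, with no relation assumed between them. For the unknown $\omega$, the second function is the outgoing vorticity. On the space $X:=\{\psi\in H^1(\Omega_T):\psi(T)=0\}$ we define a linear operator $\mathcal L_u:X\to L_2(\mu)$ and a linear functional $\ell_u$ by
\begin{gather*}
\mathcal L_u\psi:=
\begin{cases}
-\psi_t-\vec v_u\cdot\nabla\psi+M\psi&\text{in }\Omega_T,\\
\psi&\text{on }\Gamma_T^+,
\end{cases}\\[1mm]
\ell_u(\psi):=\int_{\Omega_T}Mu\,\psi+\int_\Omega\omega_0\,\psi(0)+\int_{\Gamma_T^-}|a|\,b\,\psi .
\end{gather*}

\textbf{Problem} $\mathbf P_u$. \textit{Find $\omega\in L_2(\mu)$ such that $0\leqslant\omega\leqslant M$ $\mu$-a.e. and}
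\begin{equation}
\int\omega\,\mathcal L_u\psi\,d\mu=\ell_u(\psi)\qquad\text{for all }\psi\in X. \label{Pu}
\end{equation}

\begin{lemma}
\label{lem1}
Problem $\mathbf P_u$ has a solution.
\end{lemma}

\noindent\textbf{Proof.} Let $\phi\in X$, $\phi\geqslant0$. We integrate by parts in $t$, using $M'=AM$, and apply (\ref{green}) to $h_u(t)$ with the test function $M(t)\phi(t)$. This gives
\[
\int M\,\mathcal L_u\phi\,d\mu
=\int_{\Omega_T}M\,(u+M+A-h_u)\,\phi+\int_\Omega\aleph\,\phi(0)+\int_{\Gamma_T^-}|a|\,M\phi .
\]
Since $h_u\leqslant M+A$, $\omega_0\leqslant\aleph$ and $b\leqslant M$, it follows that
\begin{equation}
\ell_u(\phi)\leqslant\int M\,\mathcal L_u\phi\,d\mu. \label{super}
\end{equation}

Now let $\psi\in X$ be arbitrary. Then $\psi^+\in X$, and by the chain rule in $H^1$ the function $\mathcal L_u(\psi^+)$ equals $\mathcal L_u\psi$ where $\psi>0$ and vanishes elsewhere, $\mu$-a.e. Also $\ell_u(\psi)\leqslant\ell_u(\psi^+)$, because $u$, $\omega_0$ and $b$ are nonnegative. Hence (\ref{super}) with $\phi=\psi^+$ yields
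\begin{equation}
\ell_u(\psi)\leqslant\int_{\{\psi>0\}}M\,\mathcal L_u\psi\,d\mu\leqslant\Phi(\mathcal L_u\psi),
\qquad\text{where }\ \Phi(f):=\int Mf^+d\mu . \label{key}
\end{equation}

Applied to $\pm\psi$, this shows that $\ell_u(\psi)=0$ whenever $\mathcal L_u\psi=0$. So $\mathcal L_u\psi\mapsto\ell_u(\psi)$ is a well-defined linear functional on the range of $\mathcal L_u$, and it is dominated by the sublinear functional $\Phi$. By the Hahn--Banach theorem it extends to a linear functional $\Lambda\leqslant\Phi$ on $L_2(\mu)$. As $|\Lambda(f)|\leqslant\int M|f|\,d\mu$, there is $\omega\in L_2(\mu)$ with $\Lambda(f)=\int\omega f\,d\mu$, and this $\omega$ satisfies (\ref{Pu}). Finally, for every $f\geqslant0$,
\[
0=-\Phi(-f)\leqslant\int\omega f\,d\mu\leqslant\Phi(f)=\int Mf\,d\mu ,
\]
that is, $0\leqslant\omega\leqslant M$. \hfill$\blacksquare$

\section{A priori estimates independent of $u$}
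\label{sec4}

In this section the constants depend only on $\Omega$, $T$, $\eta$, $\theta$, $a$ and $\aleph$.

\begin{lemma}
\label{lem2}
There is a constant $N$ such that every solution $\omega$ of every Problem $\mathbf P_u$ satisfies
\begin{equation}
\Big|\int_{\Omega_T}\omega\,\zeta'(t)\,\phi(\vec x)\Big|
\leqslant N\,\|\zeta\|_{L_1(0,T)}\,\|\phi\|_{W^1_1(\Omega)} \label{time}
\end{equation}
for all $\zeta\in C_0^\infty(0,T)$ and $\phi\in C^1(\overline\Omega)$.
\end{lemma}

\noindent\textbf{Proof.} For $\psi=\zeta\phi$ the identity (\ref{Pu}) reads
\[
\int_{\Omega_T}\omega\,\zeta'\phi
=\int_{\Omega_T}\zeta\,\big(M(\omega-u)\phi-\omega\,\vec v_u\cdot\nabla\phi\big)
+\int_{\Gamma_T^+}a\,\omega\,\zeta\phi+\int_{\Gamma_T^-}a\,b\,\zeta\phi .
\]
Here $0\leqslant u,\omega,b\leqslant M(T)$ and $|\vec v_u|\leqslant V$. It remains to use the trace inequality $\|\phi\|_{L_1(\Gamma)}\leqslant C\|\phi\|_{W^1_1(\Omega)}$. \hfill$\blacksquare$

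\medskip
Thus all these solutions lie in the set
\[
\mathcal K:=\{\omega\in L_2(\mu):\ 0\leqslant\omega\leqslant M\ \ \mu\text{-a.e. and (\ref{time}) holds}\}.
\]
For $u\in\mathcal K$, the objects $Gu$, $h_u$, $\vec v_u$ and $\mathbf P_u$ are defined by the restriction of $u$ to $\Omega_T$.

\begin{lemma}
\label{lem3}
Let $u\in\mathcal K$. After a change of $Gu$ on a null set of times, we have for all $s,t\in[0,T]$
\begin{equation}
\|Gu(t)\|_{C^{1+\eta}(\overline\Omega)}\leqslant C,\qquad
\|Gu(t)-Gu(s)\|_{C^1(\overline\Omega)}\leqslant C\,|t-s|^\theta. \label{holder}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Let first $s<t$ be Lebesgue points of $u:(0,T)\to L_2(\Omega)$. The first bound follows from (\ref{G2}). For the second, put $w:=u(t)-u(s)$ and $p:=n/(1-\theta)>n$. Taking for $\zeta$ in (\ref{time}) mollifications of the indicator function of $(s,t)$, we get in the limit
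\[
\Big|\int_\Omega w\,\phi\Big|\leqslant N|t-s|\,\|\phi\|_{W^1_1(\Omega)}
\leqslant C|t-s|\,\|\phi\|_{W^1_{p'}(\Omega)} .
\]
Moreover $|w|\leqslant M(T)$. So (\ref{G}) gives $\|Gw\|_{W^1_p(\Omega)}\leqslant C|t-s|$ and $\|Gw\|_{W^2_p(\Omega)}\leqslant C$. By the Gagliardo--Nirenberg inequality \cite[Theorem 5.8]{AF}, applied to $Gw$ and its first derivatives,
\[
\|Gw\|_{C^1(\overline\Omega)}
\leqslant C\,\|Gw\|_{W^1_p(\Omega)}^{1-n/p}\,\|Gw\|_{W^2_p(\Omega)}^{n/p}
\leqslant C\,|t-s|^\theta .
\]
Almost every time is a Lebesgue point. Hence $Gu$ extends from these points to a continuous map $[0,T]\to C^1(\overline\Omega)$, and the extension keeps both bounds. \hfill$\blacksquare$

\section{Limit transition. The fixed point}
\label{sec5}

We now prove Theorem \ref{main}. The set $\mathcal K$ contains $0$ and is convex, bounded and closed in the separable Hilbert space $L_2(\mu)$. So it is compact and metrizable in the weak topology. For $u\in\mathcal K$ let $S(u)$ be the set of all solutions of Problem $\mathbf P_u$. This set is convex, it is nonempty by Lemma \ref{lem1}, and it lies in $\mathcal K$ by Lemma \ref{lem2}.

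To see that the graph of $S$ is closed, let $u_k\rightharpoonup u$ and $\omega_k\rightharpoonup\omega$ in $\mathcal K$, with $\omega_k\in S(u_k)$. By linearity $Gu_k\rightharpoonup Gu$ in $L_2(\Omega_T)$. By Lemma \ref{lem3} and the Arzel\`a--Ascoli theorem, this convergence is strong in $C([0,T];C^1(\overline\Omega))$. Hence $\vec v_{u_k}\to\vec v_u$ in $L_\infty(\Omega_T)$, and for each $\psi\in X$
\[
\mathcal L_{u_k}\psi\to\mathcal L_u\psi\ \text{ strongly in }L_2(\mu),\qquad
\ell_{u_k}(\psi)\to\ell_u(\psi).
\]
We may therefore pass to the limit in (\ref{Pu}), and $\omega\in S(u)$.

The Kakutani--Fan--Glicksberg theorem now gives $\omega\in\mathcal K$ with $\omega\in S(\omega)$. Put $h:=G\omega+Ba$ and $\vec v:=-\nabla h$. By Section \ref{sec2}, the equalities (\ref{eq2}) and (\ref{eq3}) hold almost everywhere. In (\ref{Pu}) with $u=\omega$ the two terms containing $M$ cancel, and we obtain
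\[
\int_{\Omega_T}\omega\,(\psi_t+\vec v\cdot\nabla\psi)+\int_\Omega\omega_0\,\psi(0)
=\int_{\Gamma_T^-}a\,b\,\psi+\int_{\Gamma_T^+}a\,\omega\,\psi
\]
for all $\psi\in X$. When $\psi$ vanishes on $\Gamma_T^+$, this is (\ref{weak}).

It remains to collect the regularity. We have $0\leqslant\omega\leqslant M$ and $\partial_t\omega=-\dv(\omega\vec v)$ with $\omega\vec v\in L_\infty(\Omega_T)$, which gives (\ref{reg1}). The estimates (\ref{G})--(\ref{G2}) give (\ref{reg2}). Finally, Lemma \ref{lem3}, the second estimate in (\ref{B}) and (\ref{data1}) show that
\[
\|h(t)-h(s)\|_{C^1(\overline{\Omega'})}
\leqslant C|t-s|^\theta+C\|a(t)-a(s)\|_{L_2(\Gamma)}\leqslant C|t-s|^\theta
\]
for all $s,t\in[0,T]$, with $C$ depending also on $\Omega'$. This is (\ref{reg3}), and Theorem \ref{main} is proved. \hfill$\blacksquare$

\end{document}
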